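# Thin Films of ³He – Exact Onset of a Modulated Axiplanar State

Claude

*Autonomous unpublished manuscript*

**Abstract.** If $\beta_{45}$ is positive, a film of superfluid ³He with smooth walls is expected to pass from the axial state into a laterally uniform axiplanar state at a critical thickness. We show in Ginzburg-Landau theory that this transition is pre-empted by an instability at a finite wavevector along the film, and we find the threshold exactly. For small $\beta_{45}$, in the regime where the B phase does not intervene, we prove that the axial state is the absolute minimum of the free energy precisely up to this threshold, and that the transition is second order. The energy just beyond it is asymptotically that of a spin helix whose pitch is 4.39 times the thickness.

&nbsp;

The sign of $\beta_{45}$ decides whether the axial state of ³He resists deformation into the axiplanar state [1], in which the up and down pairs have different angular momentum axes. After Tang *et al.* [2] raised the possibility of a positive sign, Yip [3] proposed a test in films. Smooth walls suppress the normal orbital component of the order parameter [4], so a thin film is axial. Yip found that it turns axiplanar when its thickness $d$, in coherence lengths, reaches $d^2=(9\pi^2/5)\beta_{245}/\beta_{45}$. As far as we know, this calculation has not been superseded.

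Yip tested only small perturbations that are uniform along the film. For the *planar* state this is now known to be insufficient. Vorontsov and Sauls [5] discovered an earlier instability to stripes, which was studied further in Refs. [6,7], and a triangular lattice has also been proposed [8]. Vorontsov and Sauls found no such instability of the axial state in weak coupling, where $\beta_{45}=0$. These works rely on linear stability, Landau expansions or numerical minimization. An absolute minimum has been derived for a constant order parameter in the two-dimensional limit [9].

In this note we locate the axial–axiplanar transition with no restriction on the order parameter. The physical mechanism is that of Ref. [5]. The axiplanar component must vanish at both walls, and its variation across the film is costly because it produces a divergence. If it also varies along the film, part of this divergence can be cancelled by tilting the spin vector $\hat d$, which costs no condensation energy. The saving always wins. Since there are two spin directions perpendicular to $\hat d$, the distortion can rotate between them at constant magnitude and form a helix. Unlike the helical texture of Ref. [10], this one needs neither flow nor field. Most of our effort goes into proving that no other state, however large its distortion, comes in first.

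We use the normalization of Ref. [3], in which $\zeta_i=\beta_i/4\beta_{245}$ and the axial state has $f_c=-1$:

$$
\begin{aligned}
f_c={}&-{\rm tr}AA^\dagger+\zeta_1|{\rm tr}AA^T|^2+\zeta_2({\rm tr}AA^\dagger)^2+\zeta_3\,{\rm tr}[AA^T(AA^T)^*]\\
&+\zeta_4\,{\rm tr}[(AA^\dagger)^2]+\zeta_5\,{\rm tr}[AA^\dagger(AA^\dagger)^*],\\
f_g={}&\tfrac35\left(|\nabla A|^2+2|{\rm div}A|^2\right),\qquad({\rm div}A)_\mu=\partial_iA_{\mu i}.
\end{aligned}\tag{1}
$$

The film is normal to $\hat z$. The column $w_\mu=A_{\mu z}$ vanishes at the walls, and the other columns are free. We admit every $A$ with square integrable gradient that is periodic in $x$ and $y$, with arbitrary periods. No constant below depends on the periods. We write $\langle\cdot\rangle$ for the volume average, $\|\cdot\|_p$ for the associated $L^p$ norm (with $p=2$ if omitted), and $|\cdot|$ for the Euclidean norm of a vector or matrix.

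Rescale all lengths so that $0\le z\le\pi$, and put

$$
\kappa=\frac{3\pi^2}{5d^2},\quad m=\frac{\beta_{45}}{\beta_{245}},\quad M=\frac{\beta_3-\beta_{45}}{\beta_{245}},\quad\Lambda=\frac m\kappa,\quad\mu=\frac M\kappa .
\tag{2}
$$

Yip's transition is at $\Lambda=3$. The energy measured from the axial state is

$$
E=\kappa Q[A]+\langle U\rangle,\qquad Q[A]=\langle|\nabla A|^2+2|{\rm div}A|^2\rangle,\qquad U=f_c+1 .
$$

Let $E_0$ be its infimum over all fields and periods. We assume

$$
\beta_2>0,\qquad\beta_5<0,\qquad\beta_3>\beta_{45}>0,\qquad3\beta_1+\beta_3>\beta_{45},
\tag{3}
$$

and establish the following.

(i) *The axial state is linearly stable if and only if $\Lambda\le\Lambda_c$, where*

$$
\Lambda_c=\min_{t\ge0}\left[1+t+\frac{2}{1+\dfrac{t}{1+t}+\dfrac{t}{1+t+\mu}}\right],\qquad\frac83<\Lambda_c<\Lambda_\infty\equiv\frac32+\sqrt2<3 .
\tag{4}
$$

*The minimizing $t$ is positive and is the square of the unstable wavevector. Here the last condition in (3) can be weakened to $\beta_{13}>0$.*

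(ii) *For $\Lambda\le8/3$ the uniform axial states are the only ground states. For $\Lambda_c<\Lambda\le3$ there are states of lower energy, and all of them break translational symmetry.*

(iii) *Fix $\zeta_1,\zeta_3,\zeta_5$ with $\zeta_3>0$, $3\zeta_1+\zeta_3>0$ and $\zeta_5<0$. There is an $m_0>0$ such that, for $0<m<m_0$, the uniform axial states are the only ground states for all $\Lambda\le\Lambda_c$. The transition at $\Lambda_c$ is second order.*

(iv) *Suppose in addition that $\zeta_1\le0$. As $m\to0$ and then $\Lambda\downarrow\Lambda_\infty$,*

$$
E_0=-\frac{(m-\kappa\Lambda_\infty)^2}{6g}\,[1+o(1)],\qquad g=\frac{\zeta_3(2\zeta_1+\zeta_3)}{\zeta_{13}},
\tag{5}
$$

*and a spin helix attains this energy. For each fixed $\Lambda>\Lambda_\infty$ and small enough $m$, no laterally uniform state is a ground state.*

We begin by rearranging the condensation energy. With $e=(1,i,0)^T$, define the spin vectors $u_+=Ae^*/\sqrt2$ and $u_-=Ae/\sqrt2$. The axial states allowed by the walls have $w=0$, one of $u_\pm$ equal to $\sqrt2\,\hat d$ up to a phase, and the other zero. Define also

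$$
\begin{gathered}
\Phi=AA^T=u_+u_-^T+u_-u_+^T+ww^T,\qquad\Psi={\rm Im}\,AA^\dagger,\\
\delta={\rm Re}\,A^\dagger A-{\rm diag}(1,1,0),\qquad\nu={\rm tr}\,\delta=|u_+|^2+|u_-|^2+|w|^2-2 .
\end{gathered}
$$

Call the quartic invariants in (1) $I_1,\dots,I_5$. They obey $I_4-I_5=2|\Psi|^2$ and

$$
I_3+I_4=2|{\rm Re}\,A^\dagger A|^2=2\left(2+2\nu-2|w|^2+|\delta|^2\right).
$$

Using $4\zeta_{45}=m$ and $4\zeta_2=1-m$, we obtain the exact identity

$$
U=-m|w|^2+P,\qquad P=\zeta_2\nu^2+\frac m2|\delta|^2+\frac M4|\Phi|^2+\zeta_1|{\rm tr}\Phi|^2+2|\zeta_5||\Psi|^2 .
\tag{6}
$$

Since $|{\rm tr}\Phi|^2\le3|\Phi|^2$, the conditions (3) give $P\ge0$.

Now expand about $A=\hat d\,e^T$, and let $\parallel$ and $\perp$ refer to $\hat d$. To second order (6) is

$$
U=-m|w_\perp|^2+M|u_{-\perp}|^2+8|\zeta_5||{\rm Im}\,u_{+\perp}|^2+8\zeta_{13}|u_{-\parallel}|^2+\tfrac14\nu^2 .
$$

Since $Q$ does not mix spin components, only the perpendicular ones can be unstable. We drop the nonnegative $\zeta_5$ term for the moment.

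Expand $u_\pm$ in $\cos nz$ and $w$ in $\sin nz$, with lateral dependence $e^{i{\bf q}\cdot{\bf r}}$. Put $t=q^2$, $\rho=n^2+t$ and $q_\pm=q_x\pm iq_y$. The form $Q+\mu\|u_-\|^2$ is diagonal in $n$ and ${\bf q}$. For $n\ge1$ each mode contributes one half of

$$
\rho\left(|u_+|^2+|u_-|^2+|w|^2\right)+\mu|u_-|^2+2|X|^2,\qquad X=nw+\frac{i}{\sqrt2}(q_+u_++q_-u_-).
$$

At fixed $w$ the minimum occurs at

$$
u_+=\frac{\sqrt2\,iq_-X}{\rho},\quad u_-=\frac{\sqrt2\,iq_+X}{\rho+\mu},\quad X=\frac{nw}{1+h},\quad h=\frac t\rho+\frac t{\rho+\mu}.
\tag{7}
$$

Its value is $T_n|w|^2$, with

$$
T_n=n^2+t+\frac{2n^2}{1+h}\ \ge\ \frac{3(n^2+t)^2}{n^2+3t}\ \ge\ \frac83n^2 .
\tag{8}
$$

The middle expression is the value at $\mu=0$, and the last step is $(n^2-3t)^2\ge0$. For $w\propto\sin z\cos qx$ real, (7) gives real $u_\pm\propto\cos z\sin qx$. The $\zeta_5$ term then vanishes, so nothing was lost by dropping it.

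Because $h$ is increasing and concave in $t$, $T_1$ is strictly convex. At $t=0$ it equals Yip's value 3, but its slope there is $-1-2/(1+\mu)<0$. The minimum is therefore at a unique $t>0$. The minimum value increases with $\mu$, from $8/3$ at $\mu=0$ to $\Lambda_\infty$ at $\mu=\infty$, where $t=t_\infty=(\sqrt2-1)/2$. By (8) the higher harmonics lie above it.

Finally, $m_c\equiv\kappa\Lambda_c$ is the minimum of $(\kappa Q+M\|u_-\|^2)/\|w\|^2$. It increases strictly with $\kappa$, so $m=m_c$ defines a single critical thickness. This proves (i).

At $\mu=0$, (8) says that $Q\ge\frac83\|w\|^2$ for every field, small or not. Hence (6) gives

$$
E\ge\left(\tfrac83\kappa-m\right)\|w\|^2+\langle P\rangle .
$$

For $\Lambda\le8/3$ this is nonnegative. If $E=0$, then $P=0$, so $w=0$ and $Q=0$, and the state is uniform and axial. A laterally uniform field obeys $Q\ge3\|w\|^2$, so it has $E\ge0$ up to $\Lambda=3$. Together with (i), this proves (ii). The equilibrium transition is thus fixed to within 5% in thickness throughout the region (3).

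To close the remaining gap we must use the stiffness $M$. The difficulty is that it acts on $u_-$ or on $u_+$ according to the local chirality, and a competing state may contain vortices and domain walls. We first treat each chirality by linear response, then prove a pointwise bound on $U$, and then join the two.

By (i) and (ii) it suffices to take $2\le\Lambda\le4$, so that $\kappa$ and $m$ are comparable. The symbols $c$ and $C$ denote positive constants that depend only on $\zeta_1,\zeta_3,\zeta_5$. We shall choose a large length $R$, then a small amplitude $\eta$, and then $m_0$. Put $\epsilon=m/m_c-1$.

Let $\psi$ be a bounded spin vector field. Write $\psi_1$ for its $\sin z$ harmonic and $\psi_>$ for the rest. For a chirality $\sigma=\pm$, let $a$ be the $n=1$ matrix field that minimizes

$$
\kappa Q[a]+M\|a_{-\sigma}\|^2-2m\,{\rm Re}\langle\psi^\dagger a_z\rangle ,
$$

where $a_\pm$ and $a_z$ are defined like $u_\pm$ and $w$. Put $v=Ma_{-\sigma}/m$. The two chiralities are related by reflection, and by (8) the minimum is at least $-(m^2/m_c)\|\psi_1\|^2$. For every admissible field $Z$ without an $n=0$ harmonic,

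$$
\begin{aligned}
&\kappa Q[Z]+\left\langle m|\psi|^2-2m\,{\rm Re}\,\psi^\dagger Z_z+2m\,{\rm Re}\,v^\dagger Z_{-\sigma}-\frac{m^2}{M}|v|^2\right\rangle\\
&\qquad\ge\frac\kappa2Q[Z-a]-m\epsilon\|\psi_1\|^2+\frac m4\|\psi_>\|^2 .
\end{aligned}\tag{9}
$$

For $n=1$ this follows by completing the square. For $n\ge2$, half of $\kappa Q$ is at least $\frac{16}3\kappa\|Z_z\|^2$, and this absorbs the term in $\psi^\dagger Z_z$ at a cost of at most $\frac34m\|\psi_>\|^2$.

Explicitly, $a_z=\Lambda\psi_1/T_1$ in Fourier space, and $a_\pm$ follow from (7). The multipliers giving $a$ and $v$ are smooth in ${\bf q}$. Their derivatives of order $l$ are $O((1+q)^{-1-l})$, uniformly in $\mu$. Their convolution kernels are therefore bounded in $L^1$, since the range $q\sim2^k$ contributes $O(2^{-k})$. Hence, with an absolute constant $C_0$,

$$
\|a\|_p+\|v\|_p\le C_0\|\psi\|_p,\qquad p=4,\infty .
\tag{10}
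$$

We turn to the pointwise bound. Let $\phi=w$ if $|w|\le\eta$, and $\phi=0$ otherwise. Let $\chi(A)$ be $|u_+|-|u_-|$, cut off to the interval $[-1,1]$. We claim that for every $A$ and all vectors $v_\pm$ with $|v_\pm|\le C_0\eta$,

$$
\begin{aligned}
U\ge{}&-m|\phi|^2+\frac{m}{10\eta^2}|\phi|^4+\sum_\sigma\left(2m\,{\rm Re}\,v_\sigma^\dagger u_{-\sigma}-\frac{m^2}M|v_\sigma|^2-Cm|v_\sigma|^4\right)\\
&-Cm\eta\left(|w-\phi|^2+J\right).
\end{aligned}\tag{11}
$$

Here $J$ records a mismatch of chirality: $J=1$ if $v_\sigma\ne0$ and $\chi=-\sigma$ for some $\sigma$, and $J=0$ otherwise.

To prove (11), let $S=\nu^2+|\Phi|^2+|\Psi|^2$. If $\Phi=0$, the rows of $A$ span a null subspace of $\mathbb C^3$, so $A$ has rank at most one. Thus $S$ vanishes only on axial states, of arbitrary orientation. From (1),

$$
U=\tfrac14\nu^2+\zeta_3|\Phi|^2+\zeta_1|{\rm tr}\Phi|^2+2|\zeta_5||\Psi|^2-\tfrac m4(I_2-I_4).
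$$

The first four terms are at least $2cS$. The combination $I_2-I_4$ vanishes where $S$ does, and it is at most $(2+\nu)^2$. By compactness it is at most $4\eta^3+C_\eta S$. So for small $m$,

$$
U\ge cS-\eta^3m .
\tag{12}
$$

If $S\ge\eta^4$, this proves (11) for small $m$, because the right side of (11) is at most $Cm(1+S)$.

Suppose then that $S<\eta^4$, so that $|u_\pm|\le2$. A term of (11) with $\chi=-\sigma$ is at most $Cm\eta J$ and is accounted for. For the other terms $|u_{-\sigma}|<|u_\sigma|+1$. The expression for $\Phi$ gives $|u_+||u_-|\le|\Phi|+|w|^2$, and therefore

$$
|u_{-\sigma}|\le C\left(|\Phi|+|w|^2\right).
$$

Indeed this is trivial if $|w|\ge\frac12$, while otherwise $|u_+|^2+|u_-|^2>\frac32$ forces $|u_\sigma|\ge\frac15$. Consequently $2m|v_\sigma||u_{-\sigma}|\le\frac c2S+Cm^2\eta^2+Cm\eta|w|^2$. If $|w|>\eta$, then $\phi=0$ and $\eta^3m\le m\eta|w|^2$, and (11) follows from (12).

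There remains the case $S<\eta^4$ and $|w|\le\eta$. One of $u_\pm$ is now $O(\eta^2)$, say $u_-$. Then $\chi=1$, and only $v=v_+$ needs attention. Write $u_+=b\hat u$ with $b=|u_+|$. Split spin vectors as $w=w_\parallel\hat u+w_\perp$, with $w_\parallel=\hat u^\dagger w$, and define

$$
p=u_-+\frac{w_\parallel}{b}\left(w_\perp+\tfrac12w_\parallel\hat u\right),\qquad|p-u_-|\le|w_\parallel||w| .
$$

Then $\Phi=b(\hat up^T+p\hat u^T)+w_\perp w_\perp^T$ exactly. With $\gamma^2=1-|\hat u\cdot\hat u|^2$, it follows that

$$
\begin{aligned}
|\Phi|^2&=2b^2|p|^2+2b^2|p_\parallel|^2+|w_\perp|^4,\\
|{\rm tr}\Phi|&\le2b|p_\parallel|+|w_\perp|^2+2b\gamma|p_\perp| .
\end{aligned}\tag{13}
$$

Put $\Gamma=|\nu|+|\Psi|+|u_-|^2+|w|^2$, which is $O(\eta^2)$. We have $|b^2-2|\le\Gamma$. Since $|{\rm Im}\,u_+u_+^\dagger|=b^2\gamma/\sqrt2$, we also have $\gamma\le C\Gamma$. Moreover,

$$
\left(2b|p_\parallel|+|w_\perp|^2\right)^2\le3\left(2b^2|p_\parallel|^2+|w_\perp|^4\right),
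$$

and $M/4+3\zeta_1\ge c$ for small $m$. Hence

$$
\frac M4|\Phi|^2+\zeta_1|{\rm tr}\Phi|^2\ge(M-C\Gamma)|p|^2+c|w_\perp|^4 .
\tag{14}
$$

The $xz$ and $yz$ entries of $\delta$ give

$$
\frac m2|\delta|^2\ge\frac m2\left|bw_\parallel+w^\dagger u_-\right|^2\ge\frac m3|w_\parallel|^2-m|u_-|^2|w|^2 .
\tag{15}
$$

Let $p'=p-mv/M$, so that $M|p|^2=M|p'|^2+2m\,{\rm Re}\,v^\dagger p-m^2|v|^2/M$. Using $|u_-|\le|p'|+Cm|v|+|w|^2$, we bound the errors by

$$
\begin{aligned}
\Gamma|p|^2+m|u_-|^2|w|^2&\le C\eta^2\left(|p'|^2+\nu^2+|\Psi|^2\right)+Cm\left(|v|^4+|w|^4\right),\\
2m|v||p-u_-|&\le\frac m{12}|w_\parallel|^2+6m\left(|v|^4+|w|^4\right).
\end{aligned}
$$

The terms proportional to $\eta^2$ are absorbed by $M|p'|^2$ and by the $\nu$ and $\Psi$ terms of (6). This leaves

$$
P-2m\,{\rm Re}\,v^\dagger u_-+\frac{m^2}M|v|^2\ge c|w_\perp|^4+\frac m4|w_\parallel|^2-Cm\left(|v|^4+|w|^4\right).
\tag{16}
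$$

For $|w|\le\eta$ and small $m$, the first two terms on the right are at least $m|w|^4/8\eta^2$. For small $\eta$ this completes the proof of (11).

We now join the two chiralities by the standard localization formula [11]. Write $A=\bar A+\tilde A$, where $\bar A(x,y)$ is the $n=0$ harmonic. Then $Q[A]=Q[\bar A]+Q[\tilde A]$. Let $\tau(x,y)$ be $\chi(\bar A)$ averaged with a smooth weight over a disc of radius $R$. Since $\chi$ is Lipschitz,

$$
|\nabla\tau|\le\frac CR,\qquad\|\nabla\tau\|^2\le CQ[\bar A],\qquad\|\tau-\chi(\bar A)\|^2\le CR^2Q[\bar A].
\tag{17}
$$

Choose Lipschitz functions $j_\pm(\tau)$ with $j_+^2+j_-^2=1$, and with $j_\sigma=0$ for $\sigma\tau\le-\frac12$. Because $\sum j_\sigma\nabla j_\sigma=0$,

$$
Q[\tilde A]\ge\sum_\sigma Q[j_\sigma\tilde A]-C\langle|\nabla\tau|^2|\tilde A|^2\rangle .
$$

Let $a^\sigma$ and $v^\sigma$ be the responses of chirality $\sigma$ to the source $\psi=j_\sigma\phi$. Average (11) over the film with $v_\sigma=j_\sigma v^\sigma$, which is allowed by (10). Then apply (9) with $Z=j_\sigma\tilde A$. The terms match because $\phi^\dagger w=|\phi|^2$, because $|v_\sigma|\le|v^\sigma|$, and because $v_\sigma\propto\cos z$ is orthogonal to $\bar A$.

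Put $a=\sum j_\sigma a^\sigma$ and $r=\tilde A-a$. Then $|a|\le C\eta$, $\|a\|_4\le C\|\phi\|_4$ and $\|r\|^2\le\sum Q[j_\sigma\tilde A-a^\sigma]$. We arrive at

$$
\begin{aligned}
E\ge{}&\kappa Q[\bar A]+\frac\kappa2\|r\|^2-m\epsilon\|\phi_1\|^2+\frac m4\|\phi_>\|^2+\frac m{10\eta^2}\|\phi\|_4^4\\
&-Cm\left[\|\phi\|_4^4+\langle|\nabla\tau|^2|\tilde A|^2\rangle+\eta\|w-\phi\|^2+\eta\langle J\rangle\right].
\end{aligned}
$$

Three estimates control the bracket. First, by (17),

$$
\langle|\nabla\tau|^2|\tilde A|^2\rangle\le CR^{-2}\|r\|^2+C\eta^2Q[\bar A].
$$

Second, where $|w|>\eta$ we have either $|w|\le2|r|$ or $|w|\le2|a|$. Hence everywhere

$$
|w-\phi|^2\le4|r|^2+16|a|^4/\eta^2 .
$$

Third, $J=1$ requires $|\tau-\chi(A)|\ge\frac12$, while $|\chi(A)-\chi(\bar A)|\le C(|r|+\eta)$. For small $\eta$ this gives

$$
\langle J\rangle\le C\|r\|^2+CR^2Q[\bar A].
$$

Taking $R$ large and then $\eta$ small, we obtain for every admissible field

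$$
E\ge\frac\kappa2Q[\bar A]+\frac\kappa4\|r\|^2-m\epsilon\|\phi_1\|^2+\frac m4\|\phi_>\|^2+\frac m{20\eta^2}\|\phi\|_4^4 .
\tag{18}
$$

For $\Lambda\le\Lambda_c$ we have $\epsilon\le0$, and so $E\ge0$. Equality requires $\phi=r=0$ and constant $\bar A$. Then $a=0$, $w=0$ and $P=0$, so the state is uniform and axial.

For $\epsilon>0$, (18) gives $E_0\ge-5\eta^2m\epsilon^2$. It also shows that every state with $E\le0$ has $\|\tilde A\|=O(\sqrt\epsilon)$ and $Q[\bar A]=O(\epsilon^2)$. Conversely, adding the mode (7) to the axial state lowers the energy by an amount of order $\epsilon^2$, since the cubic terms are odd under $z\to\pi-z$. Thus $-E_0$ lies between two positive multiples of $\epsilon^2$, and the distortion sets in continuously. This proves (iii).

To identify the new state, let $\zeta_1\le0$ and consider the helix

$$
\begin{gathered}
A=\hat d\,(\alpha_1,i\alpha_2,0)+\omega\,\hat s\,(0,0,1),\\
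\hat s=(\cos qx,\sin qx,0),\qquad\hat d=\hat z\cos\Theta+\hat z\times\hat s\,\sin\Theta,\\
\alpha_1^2+\alpha_2^2=2-\omega^2,\qquad\alpha_1^2-\alpha_2^2=-\zeta_1\omega^2/\zeta_{13}.
\end{gathered}
$$

Here $\omega(z)$ and $\Theta(z)$ are of order $\sqrt m$, and $\omega$ vanishes at the walls. The state is axiplanar wherever $\omega\neq0$, and its spin axes turn uniformly along $x$. Substitution gives $U=-m\omega^2+(g+m/2)\omega^4$ and

$$
Q=\left\langle2\Theta'^2+2q^2\Theta^2+\omega'^2+q^2\omega^2+2(\omega'-q\Theta)^2\right\rangle+O(m^2).
$$

After minimizing over $\Theta$, the $n$th harmonic of $\omega$ has stiffness $3n^2+t-2tn^2/(n^2+2t)$. At $t=t_\infty$ this is at most $3n^2-(3-\Lambda_\infty)$, with equality for $n=1$. For any smooth profile, therefore,

$$
E_{\rm helix}\le\left\langle3\kappa\omega'^2-m\omega^2+g\omega^4\right\rangle-(3-\Lambda_\infty)\kappa\langle\omega^2\rangle+O(m^3).
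\tag{19}
$$

The best multiple of $\sin z$ gives $-(m-\kappa\Lambda_\infty)^2/6g+O(m^3)$. In the original units the pitch is $2d/\sqrt{t_\infty}\approx4.39\,d$.

For the matching lower bound we trade stiffness for a sharp quartic coefficient. For $W\ge0$, the minimum of $\zeta_3(D^2+W^2)+\zeta_1(D+W)^2$ over real $D$ is $gW^2$. Apply this to (13), with $D=2b|p_\parallel|$ and $W=|w_\perp|^2$. For any small $\theta>0$, and for small $\eta$ and $m$, the right side of (14) may then be replaced by

$$
M'|p|^2+(g-\theta)|w_\perp|^4 ,
\tag{20}
$$

where $M'>0$ is independent of $m$. All constants may now depend on $\theta$.

The proof of (18) goes through with $M'$ in place of $M$. It needs only $\theta|w_\perp|^4+\frac m8|w_\parallel|^2$ of the positive terms in (16), and we keep the rest. Let $w_*=|w_\perp|$ at points where $S<\eta^4$ and $|w|\le\eta$, and let $w_*=0$ elsewhere. Then

$$
E\ge-m\epsilon'\|\phi_1\|^2+\frac m4\|\phi_>\|^2+\left\langle(g-2\theta)w_*^4+\frac m8\left(|\phi|^2-w_*^2\right)\right\rangle .
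$$

Here $\epsilon'$ is computed with $M'$. It tends to $\Lambda/\Lambda_\infty-1$ as $m\to0$, because $M'/\kappa\to\infty$.

Take $V=V_0\sin^2z$ with $V_0=4m\epsilon'/3(1-\theta)$. For $\Lambda$ close enough to $\Lambda_\infty$ we have $V_0\le\theta m/4$. The last average is then at least $\langle V|\phi|^2-V^2/4(g-2\theta)\rangle$, and

$$
\langle V|\phi|^2\rangle\ge\tfrac34(1-\theta)V_0\|\phi_1\|^2-\frac{V_0}\theta\|\phi_>\|^2 .
$$

Hence

$$
E\ge-\frac{(m\epsilon')^2}{6(1-\theta)^2(g-2\theta)} .
$$

Since $\theta$ is arbitrary, (5) follows.

It remains to exclude laterally uniform states at fixed $\Lambda>3$, smaller $\Lambda$ being covered by (ii). If such a state has $E\le0$, then (12) gives $3\kappa\|w'\|^2\le\eta^3m$. For small $\eta$ this implies $|w|\le\eta$ everywhere. By (12), (20) and the first inequality in (15),

$$
U\ge-mw_*^2+(g-\theta)w_*^4-\theta m|w|^2 .
$$

Let $\omega$ be the smaller of $|w|$ and $[m/2(g-\theta)]^{1/2}$. Since $w_*\le|w|$ and $\|w\|\le\|w'\|$,

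$$
E\ge\left\langle(3-\theta\Lambda)\kappa\omega'^2-m\omega^2+(g-\theta)\omega^4\right\rangle .
$$

To order $m^2$, then, no uniform state lies below the minimum of the first term in (19). For $\Lambda>3$ the minimizing profile is nonzero and of order $\sqrt m$. The helix built on it is lower by at least $(3-\Lambda_\infty)\kappa\langle\omega^2\rangle$, which is itself of order $m^2$. This completes the proof of (iv).

The conditions (3) fail at low pressure, where the B phase competes. In the weak-coupling limit, however, the argument for (ii) is already sharp. There, averaging over the Fermi surface gives

$$
U+\tfrac12|w|^2=\frac{15}8\int\frac{d\Omega_{\hat k}}{4\pi}\left[\left(|A\hat k|^2-\hat k_x^2-\hat k_y^2\right)^2+|A\hat k\times A^*\hat k|^2\right]\ge0 .
$$

With $Q\ge\frac83\|w\|^2$, this shows that the degenerate axial and planar states are ground states for $d^2\le16\pi^2/5$. That is exactly the thickness at which the planar state becomes unstable to stripes. Wiman and Sauls [6] found it by a calculation equivalent to (8) at $\mu=0$. In this limit, therefore, no crystalline state can enter earlier through a first order transition.

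For experiments, the change from Ref. [3] is mainly in the nature of the new phase, since the critical thickness falls by only 1.4% to 5.7%. If a smooth film of reduced thickness $d$ is observed to be axial, and the conditions of (i) apply, then

$$
\frac{\beta_{45}}{\beta_{245}}\le\frac{3\pi^2\Lambda_c}{5d^2}<\frac{17.3}{d^2},
$$

in place of $17.8/d^2$. We do not claim that the helix occurs in pure ³He. NMR indicates that the A phase is axial between 22.6 and 29.3 bar [12]. The parameters of Choi *et al.* [13] give $\beta_{45}<0$ except near zero pressure, where it is close to zero. There (4) could describe only the limit of metastability of an axial film.

Our treatment assumes smooth walls and the Ginzburg-Landau regime, and it omits the dipole energy and magnetic fields. We have not computed $m_0$. We have shown that the helix has the optimal energy in the limit (5), but not that it is the exact minimizer at finite $m$.

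In conclusion, the uniform axial–axiplanar transition in a film is pre-empted by a modulated one at the thickness given by (4). For small $\beta_{45}$ this is exactly the equilibrium transition of the full Ginzburg-Landau functional. It is second order, and it breaks translational symmetry along the film.

&nbsp;

[1] G. Barton and M. A. Moore, J. Phys. C **7**, 4220 (1974).

[2] Y. H. Tang, I. Hahn, H. M. Bozler and C. M. Gould, Phys. Rev. Lett. **67**, 1775 (1991).

[3] S. K. Yip, J. Low Temp. Phys. **94**, 1 (1994); arXiv:cond-mat/9311052.

[4] V. Ambegaokar, P. G. de Gennes and D. Rainer, Phys. Rev. A **9**, 2676 (1974).

[5] A. B. Vorontsov and J. A. Sauls, Phys. Rev. Lett. **98**, 045301 (2007).

[6] J. J. Wiman and J. A. Sauls, arXiv:1605.01047.

[7] K. Aoyama, arXiv:1605.07302.

[8] P. S. Yapa, R. Boyack and J. Maciejko, arXiv:2104.15125.

[9] C. Sun, A. Attar and I. Boettcher, arXiv:2307.08808.

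[10] T. Brauner and S. Moroz, arXiv:1806.10441.

[11] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Sec. 3.1.

[12] T. R. Mullins, V. V. Dmitriev, A. J. Armstrong, A. J. Manninen, J. R. Hook and H. E. Hall, Phys. Rev. Lett. **72**, 4117 (1994).

[13] H. Choi, J. P. Davis, J. Pollanen, T. M. Haard and W. P. Halperin, Phys. Rev. B **75**, 174503 (2007).
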